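\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Dressed Scrambled Mean Field Approach to the Collapse and Revival of Josephson Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the scrambled mean field method to oscillations of finite amplitude and prove that the extension is asymptotically exact for an extended bosonic Josephson junction in a box trap. For almost every junction length below the threshold of parametric instability, the error of the many-body wave function vanishes in the weak-coupling limit, uniformly in the number of modes and on times up to any inverse power of the coupling. The collapse and the revivals of coherence follow in closed form. We also prove that the original \textit{ansatz} becomes orthogonal to the exact state during the collapse.
\end{abstract}
\maketitle

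Two tunnel-coupled one-dimensional Bose gases are described at low energies by the quantum sine-Gordon model \cite{Gritsev}. Its dynamics has been studied with the truncated Wigner approximation \cite{Horvath}, the self-consistent harmonic approximation \cite{Essler}, and Hamiltonian truncation. The last method has been adapted to weak interactions by treating the uniform mode as a quantum pendulum, but it ceases to converge there for strong quenches \cite{Szasz}. Mazets \cite{Mazets} proposed the scrambled mean field method, in which a product of coherent states is multiplied by a unitary operator diagonal in the occupation numbers (related variational families are discussed in Ref.~\cite{Guaita}). This method reproduces the collapse of coherence at low cost. However, it has no error estimate, it excludes scattering into empty modes, and its efficient implementation is restricted to times shorter than the revival time. Rigorous results for interacting fields begin with Hepp's theorem \cite{Hepp}, whose error grows exponentially with time. An error linear in time has recently been obtained for finitely many excitations above a stationary condensate \cite{Benedikter}.

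Experiments have shown revivals of coherence in optical lattices \cite{Greiner} and in pairs of uncoupled one-dimensional gases in a box \cite{Rauer}, as well as relaxation of Josephson oscillations in an extended junction \cite{Pigneur}. The theory of collapse and revival is well developed for a single mode \cite{Pitaevskii,Robinett} and is rigorous for one degree of freedom \cite{Combescure}. We know of no published error-controlled description of this phenomenon for a finite-amplitude oscillation of an interacting quantum field.

We give such a description by scrambling dressed modes, namely, the levels of the pendulum and the phonons driven by it. The construction follows the semiclassical quantization of periodic orbits, which is formal in field theory \cite{DHN} and rigorous in a fixed finite dimension \cite{Ralston}. Our contribution consists of bounds that do not depend on the number of modes and of the long-time dynamics that they imply. All proofs are in the Supplemental Material.

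Consider a uniform junction of length $L$ with hard walls. We scale the co-ordinate $s$ to $L$ and set $\hbar$ and the Josephson frequency $\omega_\mathrm{J}$ to unity. Up to a constant, the Hamiltonian is
\begin{equation}
\hat H=\int_0^1\! ds\,\bigg[\frac h2\hat\rho^2+\frac{\kappa^2}{2\pi^2h}\Big(\frac{\partial\hat\phi}{\partial s}\Big)^{2}-\frac Zh\cos\hat\phi\bigg].
\label{H}
\end{equation}
Here $\hat\phi$ is the phase difference and $\hat\rho$ is the conjugate variable. The coupling $h$ is the ratio of the charging energy to $\hbar\omega_\mathrm{J}$, and $\kappa=\pi c/(\omega_\mathrm{J}L)$, where $c$ is the speed of sound. We write $\hat\phi=\bar\phi+\sqrt h\,\hat\chi$, with the global phase $\bar\phi$ taken on the real line and
\begin{equation}
\hat\chi(s)=\sum_{k=1}^{\cal M}f_k(s)\hat\chi_k,\qquad
\hat\chi_k=\frac{\hat b_k+\hat b_k^\dag}{\sqrt{2\omega_k}},
\end{equation}
where $f_k=\sqrt2\cos\pi ks$, $\omega_k=(1+\kappa_k^2)^{1/2}$, and $\kappa_k=k\kappa$. The factor $Z=\exp[h\sum_k1/(4\omega_k)]$ is the usual renormalization of the cosine. The number ${\cal M}$ of phonon modes is arbitrary, and the cosine is kept in full. Initially the uniform mode is in the coherent state $\propto\exp[-(\bar\phi-\phi_0)^2/(2h)]$ with $0<\phi_0<\pi$. It contains $\phi_0^2/(2h)\gg1$ quanta. The phonons are in any normalized state $|\Phi\rangle$, for example the vacuum. We denote the exact solution of the Schr\"odinger equation by $|\Psi(t)\rangle$.

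The classical uniform solution is that of a pendulum with the energy $E=p^2/2-\cos q$. We use its action $I$ and its angle $\theta$, counted from the turning point $q>0$. The frequency is $\Omega=dE/dI=\pi/[2K(m)]$, where $m=(1+E)/2$ and $K$ is the complete elliptic integral. The initial state selects the orbit $I=I_0$ with $m=\sin^2(\phi_0/2)$. Unless stated otherwise, quantities are taken on this orbit. A prime on $\Omega$, $\mu_k$, or $\bar\epsilon$ denotes $d/dI=(\Omega/2)\,d/dm$.

The $k$th phonon mode is an oscillator with the squared frequency $\kappa_k^2+\cos q$. This is a Lam\'e problem, which is unstable for $\kappa_k^2<m$ and stable for $\kappa_k^2>m$ \cite{Greene}. We therefore assume $\kappa>\sin(\phi_0/2)$ and introduce
\begin{equation}
\gamma_k(\theta)=\frac{\kappa_k\sqrt{(\kappa_k^2+1-m)(\kappa_k^2-m)}}{\kappa_k^2-p^2(\theta)/4}.
\label{gamma}
\end{equation}
The average of $\gamma_k$ over $\theta$ is the Floquet frequency
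\begin{equation}
\mu_k=\kappa_k\sqrt{\frac{\kappa_k^2+1-m}{\kappa_k^2-m}}\;
\frac{\Pi\big({-m}/(\kappa_k^2-m)\,\big|\,m\big)}{K(m)},
\end{equation}
where $\Pi(x|m)=\int_0^Kdu/(1-x\,\mathrm{sn}^2u)$. The renormalized zero-point energy is
$\epsilon(\theta)=\sum_k[(\gamma_k-\omega_k)/2+(1-\cos q)/(4\omega_k)]$, and its average is $\bar\epsilon$. The phonons are dressed by the periodic Bogoliubov transformation
\begin{equation}
\hat U(\theta)=e^{-i\beta}\prod_k e^{i\alpha_k\hat\chi_k^2/2}\,
e^{\zeta_k(\hat b_k^2-\hat b_k^{\dag2})/2}\,e^{-i\vartheta_k\hat n_k}.
\label{U}
\end{equation}
Here $\hat n_k=\hat b_k^\dag\hat b_k$, $\zeta_k=\frac12\ln(\gamma_k/\omega_k)$, and $\alpha_k=-\Omega\,\partial_\theta\zeta_k$. The phases vanish at $\theta=0$ and obey $\Omega\,\partial_\theta\vartheta_k=\gamma_k-\mu_k$, $\Omega\,\partial_\theta\beta=\epsilon-\bar\epsilon$.

We now expand $|d\rangle=\hat U^\dag(0)|\Phi\rangle=\sum_{\mathbf n}d_{\mathbf n}|\mathbf n\rangle$ in the Fock states $|\mathbf n\rangle=|n_1,n_2,\dots\rangle$. Let $I_n=h(n+\frac12)$, $\xi_n=(I_n-I_0)/\sqrt h$, and $v=\sin\phi_0/\Omega$. We put
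$c_n=[h/(\pi v^2)]^{1/4}e^{-\xi_n^2/(2v^2)}$ for $|\xi_n|\le h^{-1/8}$, and $c_n=0$ otherwise. The dressed scrambled state is
\begin{equation}
|\Psi_\mathrm{s}(t)\rangle=\hat J\,\hat U(\theta)\sum_{n,\mathbf n}
e^{-i{\cal E}_{n\mathbf n}t}\,c_nd_{\mathbf n}\,e^{in\theta}|\mathbf n\rangle .
\label{ansatz}
\end{equation}
The linear map $\hat J$ replaces each harmonic $e^{in\theta}$ by the semiclassical state $|n\rangle$ of the pendulum, given explicitly by Eq.~(\ref{T}). The scrambling energies are
\begin{align}
{\cal E}_{n\mathbf n}={}&\frac{E(I_n)}h+\bar\epsilon+\sum_k\mu_kn_k
+\sum_{j=2}^{2N}h^{j/2}\,\mathrm{Re}\,\lambda_j\nonumber\\
&+(I_n-I_0)\Big(\bar\epsilon'+\sum_k\mu_k'n_k\Big),
\label{E}
\end{align}
where the polynomials $\lambda_j(\xi_n;\mathbf n)$ follow from the recursion (\ref{RS}). As in Ref.~\cite{Mazets}, the modes are entangled by diagonal phases. The dressing $\hat J\hat U$ does not depend on time, so no equation of motion remains to be integrated. It includes the creation of phonon pairs in initially empty modes.

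Our main result is the following. \textit{Fix $\phi_0\in(0,\pi)$. For almost every $\kappa>\sin(\phi_0/2)$ and any integers $N,\Lambda\ge1$ there are $C,h_0>0$, depending only on $\phi_0,\kappa,N,\Lambda$, such that}
\begin{equation}
\big\|\Psi(t)-\Psi_\mathrm{s}(t)\big\|\le2\eta_\Lambda+Ch^{1/4}
\label{main}
\end{equation}
\textit{for all $h<h_0$, all $|t|\le h^{-N}$, all $|\Phi\rangle$, and all ${\cal M}$.} Here $\eta_\Lambda$ is the norm of the part of $|d\rangle$ with $\sum_kkn_k>\Lambda$. For the phonon vacuum, $|d\rangle$ is a squeezed vacuum with $\zeta_k(0)=O(k^{-2})$, so that
$\eta_\Lambda^2\le\Lambda^{-1}\sum_kk\sinh^2\zeta_k(0)=O(1/\Lambda)$.
Taking $h\to0$ and then $\Lambda\to\infty$ shows that the error tends to zero, however fast ${\cal M}$ grows with $1/h$. If $|d\rangle$ is a fixed finite superposition of Fock states, the error is $O(h^{1/4})$.

Up to the revival time scale the polynomials $\lambda_j$ drop out of the statistics of $\bar\phi$. Let $F$ be smooth and bounded with all its derivatives, such as $\sin\bar\phi$ or $\cos\bar\phi$, and let $F(q(\theta))=\sum_\ell F_\ell e^{i\ell\theta}$. For $|t|\le t_0/h$ with any fixed $t_0$, we prove that
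\begin{equation}
\langle F(\bar\phi)\rangle=\sum_\ell F_\ell X_\ell(t)+O(\eta_\Lambda)+O_\Lambda(h^{1/4})
\label{mean}
\end{equation}
uniformly in ${\cal M}$, where
\begin{align}
X_\ell(t)={}&\frac{e^{i\ell(\Omega+h\bar\epsilon')t}\,\Gamma(\ell ht)}{\sqrt{B_\ell}}
\sum_{j=-\infty}^{\infty}e^{i\pi j(\ell+1-2I_0/h)}\nonumber\\
&\times\exp\bigg[-\frac{v^2(\ell h\Omega't-2\pi j)^2}{4hB_\ell}\bigg].
\label{X}
\end{align}
Here $B_\ell=1-i\ell v^2\Omega''ht/2$, and $\Gamma(\tau)=\langle d|e^{i\tau\sum_k\mu_k'\hat n_k}|d\rangle$ contains the dephasing by phonons. For the phonon vacuum,
\begin{equation}
\Gamma(\tau)=\prod_k\big[\cosh^2\zeta_k(0)-e^{2i\tau\mu_k'}\sinh^2\zeta_k(0)\big]^{-1/2}.
\label{Gamma}
\end{equation}
Evaluating Eq.~(\ref{X}) then takes $O({\cal M})$ operations, and the result converges as ${\cal M}\to\infty$.

The term $j=0$ describes a Gaussian collapse of the main harmonic at $t_\mathrm{c}=2/(v|\Omega'|\sqrt h)$. The harmonic revives at multiples of $t_\mathrm{r}=2\pi/(h|\Omega'|)$. For the phonon vacuum the height of the $j$th revival is, up to exponentially small terms,
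\begin{align}
|X_1(jt_\mathrm{r})|={}&\big[1+(\pi jv^2\Omega''/\Omega')^2\big]^{-1/4}\nonumber\\
&\times\prod_k\big[1+\sigma_k\sin^2(2\pi j\mu_k'/\Omega')\big]^{-1/4},
\label{height}\\
\sigma_k={}&\frac{m^2(2\kappa_k^2+1-m)^2}{4\kappa_k^2(\kappa_k^2+1)(\kappa_k^2+1-m)(\kappa_k^2-m)},\nonumber
\end{align}
where $\sigma_k=\sinh^22\zeta_k(0)$. The first factor is the distortion by the cubic term of the spectrum, known for a single mode \cite{Robinett}. The product is a multimode effect: the oscillation fills the empty modes with pairs, and each pair shifts its frequency. This loss of contrast survives as $h\to0$. It can be large near the instability threshold, where $\sigma_1$ diverges.

For $\phi_0\to0$ we have $h\Omega'\to-h/8$ and $h\mu_k'\to-h/(4\omega_k)$. These are the diagonal quartic couplings that the prescription of Ref.~\cite{Mazets} gives for Eq.~(\ref{H}). At $\phi_0=\pi/2$, the values $K=1.854$ and $dK/dm=0.847$ give instead $\Omega'\approx-0.164$, and the first factor in Eq.~(\ref{height}) is $0.74$ for $j=1$.

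Adjusting the couplings cannot replace the dressing. Let $|\Psi_\mathrm{b}\rangle$ be any product of coherent states of the bare harmonic modes, multiplied by any unitary operator diagonal in their occupation numbers. \textit{Under the same conditions on $\phi_0$ and $\kappa$, for the phonon vacuum and any fixed $\tau>0$,}
\begin{equation}
\lim_{h\to0}\,\sup_{{\cal M},\Psi_\mathrm{b}}\big|\langle\Psi_\mathrm{b}|\Psi(\tau/\sqrt h)\rangle\big|=0 .
\label{nogo}
\end{equation}
The reason is that the pendulum orbit is not a circle. A packet spread along it has fluctuations of order $1/h$ in the number of bare quanta, whereas this number is Poissonian in $|\Psi_\mathrm{b}\rangle$.

In summary, the dressed scrambled state describes a finite-amplitude Josephson oscillation through its collapse and revivals, with a proven error that is independent of the number of modes. The scope of the proof is narrower than that of the numerical method of Ref.~\cite{Mazets}. It covers a uniform junction with one macroscopically excited mode, for almost all lengths in the linearly stable range. It does not cover a Thomas--Fermi profile, unstable junctions, or coupling to the symmetric modes, and it gives no numerical values for $C$ and $h_0$.

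\newpage
\onecolumngrid

\centerline{\textbf{Supplemental Material}}
\vspace*{4mm}

We write $y=\bar\phi$ and $\varepsilon=\sqrt h$. The action varies in an interval $|I-I_0|\le\delta_0$ on which $0<m<\min(1,\kappa^2)$. Constants never depend on $h$, ${\cal M}$, $n$, or $I$. An amplitude $a(\theta)$ is a smooth $2\pi$-periodic function with values in the phonon space, and $\|a\|_\sigma$ is the largest norm of its derivatives up to order $\sigma$. Scalar products of amplitudes include the average over $\theta$. Separating the uniform mode and fixing the additive constant, we have
\begin{equation}
\hat H=\frac{\hat P}h+\hat H_\perp-\sum_{j\ge2}\varepsilon^{j-2}\cos\Big(y+\frac{\pi j}2\Big)\hat W_j,\qquad
Z\int_0^1ds\,e^{i\varepsilon\hat\chi(s)}=\sum_{j\ge0}(i\varepsilon)^j\hat W_j .
\label{split}
\end{equation}
Here $\hat P=-\frac12h^2\partial_y^2-\cos y$ and
$\hat H_\perp=\frac12\sum_k[\hat\pi_k^2+\kappa_k^2\hat\chi_k^2-\omega_k+1/(2\omega_k)]$, with $\hat\pi_k$ conjugate to $\hat\chi_k$. We used $\hat W_0=1$ and $\hat W_1=0$. Also $\hat W_2=\frac12\sum_k[\hat\chi_k^2-1/(2\omega_k)]$. For each ${\cal M}$, $\hat H$ is a bounded perturbation of a quadratic Hamiltonian, and it is applied below only to Schwartz functions.

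\vspace*{3mm}
\noindent\textbf{I. Pendulum states}
\vspace*{2mm}

Following Paul and Uribe \cite{Paul}, we integrate coherent states along the orbit. Put $z=q+ip$, $w=\partial_\theta z=(p-i\sin q)/\Omega\ne0$, and $S=\int_0^\theta p\,dq$. On the orbit $I=I_n$ define
\begin{equation}
G_\theta=\frac{e^{[iS+ip(y-q)-(y-q)^2/2]/h}}{(\pi h)^{1/4}},\qquad
T_na=\frac{(4\pi h)^{-1/4}}{\sqrt{2\pi}}\int_0^{2\pi}d\theta\,(iw)^{1/2}G_\theta\,a(\theta),\qquad |n\rangle=T_n1 .
\label{T}
\end{equation}
The root is positive at $\theta=0$. It changes sign after one turn, and so does $G_\theta$, because $e^{2\pi iI_n/h}=-1$. Hence the integrand is periodic. We set $\hat Je^{in\theta}=|n\rangle$ for $|I_n-I_0|\le\delta_0$, and $\hat Je^{in\theta}=0$ otherwise.

Two packets overlap as
\begin{equation}
\langle G_1|G_2\rangle=\exp\Big\{\frac1h\Big[-\frac{|z_1-z_2|^2}4+i(S_2-S_1)-\frac i2(p_1+p_2)(q_2-q_1)\Big]\Big\}.
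\label{overlap}
\end{equation}
The orbit is a simple closed curve, so this gives $\|T_na\|\le C\|a\|_0$. On a single orbit the phase in Eq.~(\ref{overlap}) is cubic in $\theta_1-\theta_2$, and Laplace's method gives $\langle n|n\rangle=1+O(\varepsilon)$.

Direct differentiation shows that $h\,\partial_\theta G_\theta=w\,(y-q)G_\theta$. For a periodic integrand and $j\ge1$, integration by parts gives
\begin{equation}
\int(y-q)^jG_\theta\,b\,d\theta=h\int\Big[(j-1)(y-q)^{j-2}\,\frac{\partial_\theta q}w\,b-(y-q)^{j-1}\partial_\theta\frac bw\Big]G_\theta\,d\theta .
\label{parts}
\end{equation}
By iteration, $(y-q)^j$ acts on the amplitude as a differential operator of size $h^{\lceil j/2\rceil}$. Let $F$ be as in the main text. Expand it about $q$ through order $2\nu$, and bound the Taylor remainder by $\|(y-q)^{2\nu+1}G_\theta\|\le Ch^{\nu+1/2}$. For every $\nu$ this yields
\begin{align}
F(y)\,T_na&=T_n\Big[F(q)+\sum_{1\le j<\nu}h^j{\cal D}_j^F\Big]a+O(h^\nu\|a\|_\sigma),\label{Fexp}\\
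\hat P\,T_na&=T_n\Big[E-ih\Omega\,\partial_\theta+\sum_{2\le j<\nu}h^j{\cal D}_j^P\Big]a+O(h^\nu\|a\|_\sigma).\label{Pexp}
\end{align}
The ${\cal D}_j$ are scalar differential operators in $\theta$ with coefficients smooth in $\theta$ and $I$, and $\sigma$ depends on $\nu$. To verify the first two terms of Eq.~(\ref{Pexp}), note that
$$
(\hat P-E)G_\theta=\Big[i\Omega w\,(y-q)+\frac h2+\frac{\cos q-1}2(y-q)^2+O\big((y-q)^3\big)\Big]G_\theta .
$$
By Eq.~(\ref{parts}) and the identity $i\Omega\,\partial_\theta w=w+(\cos q-1)\partial_\theta q$, this acts on $b=(iw)^{1/2}a$ as $-ih\Omega[\partial_\theta-\partial_\theta w/(2w)]$ to first order in $h$. On $a$ it therefore acts as $-ih\Omega\,\partial_\theta$.

Equation (\ref{Pexp}) gives $\hat P|n\rangle=E(I_n)|n\rangle+O(h^2)$. Since $\hat P$ is symmetric, $|\langle n|n'\rangle|\le Ch/|n-n'|$ for $n\ne n'$. The off-diagonal row sums of the Gram matrix are $O(h\ln h^{-1})$. Hence $\hat J^\dag\hat J=1+O(\varepsilon)$ in operator norm on the harmonics with $|I_n-I_0|\le\delta_0$.

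Next we compare neighboring orbits. The relations $\partial_\theta q\,\partial_Ip-\partial_Iq\,\partial_\theta p=1$ and $p(0)=0$ imply $\partial_IS-p\,\partial_Iq=\theta$. Thus $h\,\partial_IG_\theta=[i\theta+(y-q)\partial_Iz]G_\theta$. Evaluate the integral (\ref{T}) on an arbitrary orbit $I$ with $a=e^{i(I_{n+\ell}-I)\theta/h}$, which keeps the integrand periodic. It equals $T_ne^{i\ell\theta}$ at $I=I_n$ and $|n+\ell\rangle$ at $I=I_{n+\ell}$. In its $I$ derivative the terms $i\theta/h$ cancel, and Eq.~(\ref{parts}) bounds the rest by $C(1+|\ell|)$. Therefore $T_ne^{i\ell\theta}=\hat Je^{i(n+\ell)\theta}+O(h\ell^2)$ for $|I_n-I_0|\le\delta_0/2$. This remains true when $I_{n+\ell}$ leaves the interval, since then $h\ell^2\ge1$ for small $h$. Summing the Fourier series of $a$, we obtain
\begin{equation}
T_na=\hat J\big[e^{in\theta}a\big]+O(h\|a\|_4).
\label{shift}
\end{equation}

Finally, the initial state of the uniform mode is the packet $G_\mathrm{in}=G_{\theta=0}$ on the orbit $I_0$. Near this point $q-\phi_0=\varepsilon\xi_n/v$ and $p=-v\theta$ to first order, and $S=O(\theta^3)$. By Eq.~(\ref{overlap}), the exponent of $\langle G_\theta|G_\mathrm{in}\rangle$ is
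$$
-\frac{\xi_n^2}{4v^2}-\frac{v^2\theta^2}{4h}-\frac{i\theta\xi_n}{2\varepsilon}+O\big(\varepsilon(|\xi_n|+|\theta|/\varepsilon)^3\big).
$$
The region $|\theta|>h^{3/8}$ is negligible. Gaussian integration gives $\langle n|G_\mathrm{in}\rangle=c_n+O(h^{3/4})$ for $|\xi_n|\le h^{-1/8}$. We also have
\begin{equation}
\sum_nc_n^2=1+O(h),\qquad \sum_nc_n(1+|\xi_n|)^j\le C_jh^{-1/4}.
\label{sums}
\end{equation}
With $\psi_0=\sum_nc_ne^{in\theta}$, expansion of the square now gives
\begin{equation}
\|G_\mathrm{in}-\hat J\psi_0\|^2=O(\varepsilon).
\label{init}
\end{equation}

\vspace*{3mm}
\noindent\textbf{II. Driven phonons}
\vspace*{2mm}

Let a dot denote $\Omega\,\partial_\theta$ and put $Y=p^2/4$. Then $\cos q=1-2m+2Y$ and $\dot Y^2=4f(Y)$, where $f(Y)=Y(m-Y)(1-m+Y)$. For $R=\kappa_k^2-Y$, Taylor's formula for the cubic $f$ gives
$$
\tfrac12R\ddot R-\tfrac14\dot R^2+(\kappa_k^2+\cos q)R^2=-f(\kappa_k^2)=\gamma_k^2R^2 .
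$$
This is the polynomial solution used in Ref.~\cite{Greene}. Since $\alpha_k=\dot R/(2R)$, it states that $\dot\alpha_k+\alpha_k^2+\kappa_k^2+\cos q=\gamma_k^2$.

Equation (\ref{U}) is the Lewis--Riesenfeld transformation \cite{Lewis}. Its first factor under the product turns $-i\Omega\,\partial_\theta+\frac12[\hat\pi_k^2+(\kappa_k^2+\cos q)\hat\chi_k^2]$ into $-i\Omega\,\partial_\theta+\frac12[\hat\pi_k^2+\gamma_k^2\hat\chi_k^2+\alpha_k\{\hat\chi_k,\hat\pi_k\}]$. The second factor cancels the anticommutator and leaves $-i\Omega\,\partial_\theta+\gamma_k(\hat n_k+\frac12)$. The phases then replace $\gamma_k$ and $\epsilon$ by their averages. On every orbit we thus have
\begin{equation}
\hat L_0\equiv\hat U^\dag\big(-i\Omega\,\partial_\theta+\hat H_\perp+\hat W_2\cos q\big)\hat U
=-i\Omega\,\partial_\theta+\bar\epsilon+\sum_k\mu_k\hat n_k ,
\label{L0}
\end{equation}
and $\hat U^\dag\hat\chi_k\hat U=u_k\hat b_k+u_k^*\hat b_k^\dag$ with $u_k=e^{-i\vartheta_k}/\sqrt{2\gamma_k}$.

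Expansion of Eq.~(\ref{gamma}) in $\kappa_k^{-2}$ gives
\begin{equation}
\gamma_k=\kappa_k+\frac{\cos q}{2\kappa_k}+O(k^{-3}).
\label{asym}
\end{equation}
Consequently $u_k=O(k^{-1/2})$, both $\vartheta_k$ and $\mu_k'$ are $O(k^{-1})$, both $\zeta_k$ and $\alpha_k$ are $O(k^{-2})$, and the terms of $\epsilon$ are $O(k^{-3})$. All these estimates survive differentiation in $\theta$ and $I$.

We call an operator on amplitudes \textit{regular} if it has the following property. For all $r$ and $\sigma$, it maps any $a$ with at most $r$ quanta to an amplitude with at most $r'$ quanta and norm $\|\cdot\|_\sigma\le C\|a\|_{\sigma'}$, where $r'$, $\sigma'$, and $C$ do not depend on ${\cal M}$. If the operator depends on $I$, we require the same of its $I$ derivatives. Sums and products of regular operators are regular.

We use the standard bound \cite{Glimm} for a normally ordered monomial of degree $\nu$ with the kernel ${\cal K}$. On a state with exactly $r$ quanta, its norm is at most $\|{\cal K}\|_{\ell^2}\sqrt{r!\,(r+\nu)!}$. This follows from the Cauchy--Schwarz inequality.

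The operators $\hat U^\dag(\partial_\theta\hat U)$ and $\hat U^\dag(\partial_I\hat U)$ are sums over $k$ of three kinds of terms: $\hat n_k$ with coefficients $O(k^{-1})$, $\hat b_k^2$ and $\hat b_k^{\dag2}$ with coefficients $O(k^{-2})$, and scalars $O(k^{-3})$. They are therefore regular, and so is $\partial_I\hat L_0$. In particular, $\|\hat Ua\|_\sigma\le C\|a\|_{\sigma'}$ for amplitudes with a bounded number of quanta.

\vspace*{3mm}
\noindent\textbf{III. Anharmonic terms}
\vspace*{2mm}

Let $\hat\chi_\theta=\hat U^\dag\hat\chi\hat U$. Normal ordering gives $Ze^{i\varepsilon\hat\chi_\theta}=e^{-hD/2}:\!e^{i\varepsilon\hat\chi_\theta}\!:$, so that
\begin{equation}
\hat U^\dag\hat W_j\hat U=\sum_{2l+\nu=j}\frac1{2^l\,l!\,\nu!}\int_0^1ds\,D^l:\!\hat\chi_\theta^\nu\!:\,,\qquad
D=\sum_{k=1}^{\cal M}\Big(\frac{1+\cos2\pi ks}{2\gamma_k}-\frac1{2\omega_k}\Big).
\label{Wick}
\end{equation}
Summation by parts beyond $k=1/|\sin(x/2)|$ shows that
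$$
\Big|\sum_{k=1}^{\cal M}\frac{\cos kx}k\Big|\le C+\big|\ln|\sin(x/2)|\big|
$$
for all ${\cal M}$. With Eq.~(\ref{asym}) this gives $|D|\le C(1+|\ln\sin\pi s|)$, and hence $\|D^l\|_{L^2}\le C^l\,l!$. The derivatives of $D$ in $\theta$ and $I$ are bounded.

For $g\in L^2$, the operator $\int ds\,g:\!\hat\chi_\theta^\nu\!:$ is a sum of $2^\nu$ monomials. Since $|u_k|^2\le C/k$, each kernel obeys
$$
\|{\cal K}\|_{\ell^2}^2\le C^\nu\!\!\sum_{k_1,\dots,k_\nu}\frac{\big|\int ds\,g\,f_{k_1}\cdots f_{k_\nu}\big|^2}{k_1\cdots k_\nu}
=C^\nu\!\iint ds\,ds'\,g(s)g^*(s')\,Q(s,s')^\nu,\qquad Q=\sum_{k=1}^{\cal M}\frac{f_k(s)f_k(s')}k .
$$
The function $Q$ consists of two of the cosine sums above, with $x=\pi(s\pm s')$. Thus $\sup_s\int ds'|Q|^\nu\le C^\nu\nu!$, and Schur's test gives $\|{\cal K}\|_{\ell^2}\le C^\nu\sqrt{\nu!}\,\|g\|_{L^2}$. Because $(r+\nu)!\le2^{r+\nu}r!\,\nu!$, the factorials in Eq.~(\ref{Wick}) cancel. For $a$ with at most $r$ quanta we get
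\begin{equation}
\|\hat W_j\hat Ua\|_0\le C_r\,C_0^{\,j}\,\|a\|_0 .
\label{Wbound}
\end{equation}
The series in Eq.~(\ref{split}) therefore converges geometrically on $T_n\hat Ua$ for $\varepsilon<1/(2C_0)$, uniformly in ${\cal M}$. Derivatives in $\theta$ and $I$ act only on $u_k$ and $D$, so each $\hat U^\dag\hat W_j\hat U$ is regular.

\vspace*{3mm}
\noindent\textbf{IV. Absence of resonances}
\vspace*{2mm}

Fix $\phi_0$, which fixes $\Omega$. In this section $k$ runs over all positive integers. We show that almost every $\kappa>\sqrt m$ has the following property. For every finite occupation vector $\mathbf n$ and every $r$ there is $\delta>0$ such that
\begin{equation}
\Delta\equiv\ell\Omega+\sum_k(n_k'-n_k)\mu_k\quad\text{obeys}\quad|\Delta|\ge\delta\,(1+|\ell|)^{-r-2}
\label{dioph}
\end{equation}
for all $(\ell,\mathbf n')\ne(0,\mathbf n)$ with $\sum_kn_k'\le r$. The resulting set of $\kappa$ serves all ${\cal M}$, because $\mu_k$ does not depend on ${\cal M}$.

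Write $\mu_k=\kappa_k\,g(\kappa_k^{-2})$, where
$$
g(x)=\sqrt{[1+(1-m)x](1-mx)}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac1{1-xp^2/4}=\sum_{j\ge0}g_jx^j .
$$
The integral is analytic and positive for $x\le0$. Hence $g$ has a branch point at $x=-1/(1-m)$, and infinitely many $g_j$ are nonzero. For large $\kappa$,
$$
\Delta=\ell\Omega+\sum_jg_j\kappa^{1-2j}\sum_k(n_k'-n_k)k^{1-2j}.
$$
Suppose that this vanishes identically. Then $\ell=0$, and the inner sum vanishes for infinitely many $j$. For large $j$ that sum is dominated by the least $k$ with $n_k'\ne n_k$, so $\mathbf n'=\mathbf n$. Every $\Delta$ under consideration is thus a nonzero analytic function of $\kappa>\sqrt m$. We discard the countable set of all their zeros.

Now fix $\mathbf n$, $r$, and a compact interval of $\kappa$. Let $k_*$ be the highest mode occupied in $\mathbf n'$. Since $\mu_k>0$ and $\mu_k=k\kappa+O(1/k)$, the inequality $|\Delta|<1$ requires $k_*\le C(1+|\ell|)$. This leaves at most $C(1+|\ell|)^r$ vectors $\mathbf n'$ for each $\ell$. Also $d\mu_k/d\kappa=k+O(1/k)$, so $d\Delta/d\kappa\ge1$ once $k_*$ exceeds some $k_0$ that depends on $\mathbf n$, $r$, and the interval.

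For $k_*\le k_0$, only finitely many pairs $(\ell,\mathbf n')$ can have $|\Delta|<1$. For $k_*>k_0$, the set of $\kappa$ with $|\Delta|<(1+|\ell|)^{-r-2}$ has length at most $2(1+|\ell|)^{-r-2}$, and these lengths have a finite sum. By the Borel--Cantelli lemma, almost every $\kappa$ lies in only finitely many of these sets. No $\Delta$ vanishes, so Eq.~(\ref{dioph}) holds with a small enough $\delta$. There are countably many choices of $\mathbf n$, $r$, and the interval, which completes the proof.

\vspace*{3mm}
\noindent\textbf{V. Error of the wave function}
\vspace*{2mm}

Let $\hat U_n$ be $\hat U$ on the orbit $I_n$. Insert Eqs.~(\ref{Fexp}), (\ref{Pexp}), and (\ref{L0}) into Eq.~(\ref{split}), and bound the tail of the series by Eq.~(\ref{Wbound}). For $a$ with a bounded number of quanta,
$$
\Big[\hat H-\frac{E(I_n)}h\Big]T_n\hat U_na=T_n\hat U_n\sum_{j=0}^{2N}\varepsilon^j\hat L_j(I_n)\,a+O(\varepsilon^{2N+1}\|a\|_\sigma).
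$$
By Secs.~II and III, the $\hat L_j$ with $j\ge1$ are regular. The operator $\hat H_\perp$ is not regular, but it occurs only in $\hat L_0$. The first correction, $\hat L_1=-\sin q\,\hat U^\dag\hat W_3\hat U$, is odd in the phonon operators.

Substitute $I_n=I_0+\varepsilon\xi$ and expand about $I_0$. The coefficient of $\varepsilon^j$ is $\hat{\cal L}_j=\sum_{l=0}^j\xi^l\,\partial_I^l\hat L_{j-l}/l!$, which for $j\ge1$ is a polynomial in $\xi$ with regular coefficients. Start from $a_0=|\mathbf n\rangle$ and $\lambda_0=\bar\epsilon+\sum_k\mu_kn_k$, and apply Rayleigh--Schr\"odinger theory:
\begin{equation}
\lambda_j=\sum_{l=1}^j(a_0,\hat{\cal L}_la_{j-l}),\qquad
a_j=\hat{\cal R}\sum_{l=1}^j(\lambda_l-\hat{\cal L}_l)a_{j-l}.
\label{RS}
\end{equation}
The reduced resolvent $\hat{\cal R}$ annihilates $a_0$ and divides every other basis vector $e^{i\ell\theta}|\mathbf n'\rangle$ by $\Delta$. It is regular by Eq.~(\ref{dioph}), which is needed only at $I_0$. By induction, $a_j$ and $\lambda_j$ are polynomials in $\xi$ of degree at most $j$, with coefficients bounded uniformly in ${\cal M}$. Since $\hat L_1$ is odd, $\lambda_1=\xi(\bar\epsilon'+\sum_k\mu_k'n_k)$, in agreement with Eq.~(\ref{E}).

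Define $\Phi_{n\mathbf n}=T_n\hat U_n\sum_{j\le2N}\varepsilon^ja_j(\xi_n)$ for $|\xi_n|\le h^{-1/8}$, and put $\varepsilon_n=\varepsilon(1+|\xi_n|)$. Equation (\ref{shift}), the regularity of $\hat U^\dag\partial_I\hat U$, and the recursion give
\begin{equation}
\Phi_{n\mathbf n}=\hat J\big[e^{in\theta}\hat U|\mathbf n\rangle\big]+O(\varepsilon_n),\qquad
\|(\hat H-{\cal E}_{n\mathbf n})\Phi_{n\mathbf n}\|\le C\varepsilon_n^{2N+1}.
\label{quasi}
\end{equation}
The second estimate is first obtained with $\lambda_j$ in place of $\mathrm{Re}\,\lambda_j$. As $\hat H$ is symmetric and $\|\Phi_{n\mathbf n}\|\to1$, the imaginary part of that energy is itself $O(\varepsilon_n^{2N+1})$ and can be dropped.

Assume first that $|d\rangle$ contains only the finitely many $\mathbf n$ with $\sum_kkn_k\le\Lambda$. Let
$\Xi(t)=\sum_{n,\mathbf n}c_nd_{\mathbf n}e^{-i{\cal E}_{n\mathbf n}t}\Phi_{n\mathbf n}$.
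Duhamel's formula and Eqs.~(\ref{sums}) and (\ref{quasi}) give
$$
\|e^{-i\hat Ht}\Xi(0)-\Xi(t)\|\le C|t|\,h^{N+1/4},\qquad \|\Xi(t)-\Psi_\mathrm{s}(t)\|\le Ch^{1/4}.
$$
At $t=0$ we have $\Psi_\mathrm{s}(0)=\hat J[\psi_0\hat U(\theta)|d\rangle]$. Replacing $\hat U(\theta)$ by $\hat U(0)$ costs at most
$C\|(e^{i\theta}-1)\psi_0\|=C[\sum_n(c_n-c_{n-1})^2]^{1/2}=O(\varepsilon)$.
By Eq.~(\ref{init}), $\|\Psi_\mathrm{s}(0)-\Psi(0)\|\le Ch^{1/4}$. Together these bounds prove Eq.~(\ref{main}) with $\eta_\Lambda=0$. For a general $|d\rangle$, the remaining part contributes $\eta_\Lambda$ to $\Psi(t)$ and at most $[1+O(\varepsilon)]\eta_\Lambda$ to $\Psi_\mathrm{s}(t)$. This proves Eq.~(\ref{main}).

\vspace*{3mm}
\noindent\textbf{VI. Collapse and revivals}
\vspace*{2mm}

We again truncate $|d\rangle$ at the cost $O(\eta_\Lambda)$, take $N=2$, and write $\Psi_\mathrm{s}=\hat J\psi$. Applying Eqs.~(\ref{Fexp}) and (\ref{shift}) to each term of $\psi$ and summing with Eq.~(\ref{sums}) gives $F(y)\hat J\psi=\hat J[F(q)\psi]+O(h^{1/4})$. The map $\hat J$ is almost isometric, and the harmonics of $\psi$ that it discards have norm $O(h)$. Since $\hat U$ is unitary,
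\begin{equation}
\langle F\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}F(q)\|\psi(\theta)\|^2+O(h^{1/4})
=\sum_\ell F_\ell\sum_{n,\mathbf n}c_{n+\ell}c_n|d_{\mathbf n}|^2e^{i({\cal E}_{n+\ell,\mathbf n}-{\cal E}_{n\mathbf n})t}+O(h^{1/4}).
\label{angle}
\end{equation}
Put $x=n+(\ell+1)/2-I_0/h$. A step $\ell$ changes $\xi_n$ by $\varepsilon\ell$, so the terms $j\ge2$ in Eq.~(\ref{E}) contribute only $O(h^{3/2})$ to the energy difference. Hence
$$
{\cal E}_{n+\ell,\mathbf n}-{\cal E}_{n\mathbf n}=\ell\Big[\Omega+h\Omega'x+\tfrac12h^2\Omega''x^2+h\bar\epsilon'+h\sum_k\mu_k'n_k\Big]+O(h^{3/2}).
$$
The remainder is polynomially bounded in $\varepsilon x$ and $\ell$. The weights $c_n$ are Gaussian and $F_\ell$ decays faster than any power, so for $|t|\le t_0/h$ the remainder changes Eq.~(\ref{angle}) by $O(\varepsilon)$. With a smaller error we may set $c_{n+\ell}c_n=\sqrt{h/(\pi v^2)}\,e^{-hx^2/v^2}$ and sum over all integers $n$.

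The sum over $\mathbf n$ gives $\Gamma(\ell ht)$. Poisson summation over $n$, together with
$$
\sqrt{\frac h{\pi v^2}}\int dx\,e^{-hB_\ell x^2/v^2+iux}=\frac{e^{-v^2u^2/(4hB_\ell)}}{\sqrt{B_\ell}},\qquad u=\ell h\Omega't-2\pi j,
$$
gives Eqs.~(\ref{mean}) and (\ref{X}). Note that $\Omega'<0$, because $K(m)$ has a positive derivative. For the phonon vacuum, $\hat U(0)$ is a pure squeezing. Equation (\ref{Gamma}) then follows from the generating function $\langle\lambda^{\hat n}\rangle=(\cosh^2\zeta-\lambda^2\sinh^2\zeta)^{-1/2}$ of a squeezed vacuum. Taking the modulus at $t=jt_\mathrm{r}$ gives Eq.~(\ref{height}).

It remains to prove Eq.~(\ref{nogo}). The operator $\hat A=(y^2-h^2\partial_y^2)/2$ equals $h$ times the number of bare quanta in the uniform mode, plus $h/2$. That number is Poissonian in $\Psi_\mathrm{b}$. If $A_*$ is the mean of $\hat A$ in this state, then $\|(\hat A-A_*)\Psi_\mathrm{b}\|\le\sqrt{hA_*}$.

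Equation (\ref{parts}) gives $\hat A\,T_na=T_n[Aa]+O(h\|a\|_2)$ with $A(\theta)=(q^2+p^2)/2$. For $\delta>0$ define, on the orbit $I_0$,
$$
g=\frac{A-A_*}{(A-A_*)^2+\delta^2},\qquad
\Psi_1=\sum_{n,\mathbf n}c_nd_{\mathbf n}e^{-i{\cal E}_{n\mathbf n}t}\,T_n\big[g\,\hat U|\mathbf n\rangle\big].
$$
The function $g$ and its derivatives are bounded by $C_\delta/(1+A_*)$. As in Eq.~(\ref{angle}), we obtain $\|\Psi_1\|\le C_\delta/(1+A_*)$ and
$$
(\hat A-A_*)\Psi_1=\hat J\big[(A-A_*)g\,\psi\big]+O_\delta(h^{1/4}),
$$
uniformly in $A_*$. The overlap of the left side with $\Psi_\mathrm{b}$ is at most $C_\delta\sqrt h$. Therefore
$$
|\langle\Psi_\mathrm{b}|\Psi_\mathrm{s}\rangle|^2\le\int_0^{2\pi}\frac{d\theta}{2\pi}\,\varphi\,\|\psi(\theta)\|^2+o(1),\qquad
\varphi=\frac{\delta^4}{[(A-A_*)^2+\delta^2]^2}.
$$
At $t=\tau/\sqrt h$, Eq.~(\ref{X}) bounds the Fourier coefficients of $\|\psi(\theta)\|^2$ by $e^{-\ell^2v^2\Omega'^2\tau^2/4}+o(1)$. Those of $\varphi\ge0$ decay rapidly, uniformly in $A_*$, and do not exceed its mean. The integral is thus at most $C_\tau\int\varphi\,d\theta+o(1)$.

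The function $A(\theta)$ is analytic. It is not constant, since $A(0)=\phi_0^2/2>2m=A(\pi/2)$. Hence $\int\varphi\,d\theta\to0$ as $\delta\to0$, uniformly in $A_*$. Taking $h\to0$, then $\delta\to0$, then $\Lambda\to\infty$, and using Eq.~(\ref{main}), we obtain Eq.~(\ref{nogo}).

\end{document}
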